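\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.5cm,top=3cm,right=3cm,bottom=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Idl}{\mathsf{idl}}
\newcommand{\Filt}{\mathsf{filt}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\L}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\up}{\mathord{\uparrow}}

\title{Canonical extensions of proximity lattices\\ without strongness or distributivity}
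\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every proximity lattice has a unique canonical extension, and that the strongness condition in van Gool's existence theorem is exactly what makes one of its two structure maps a homomorphism. We then determine, by explicit identities, all varieties of lattices over which canonical extensions are dually algebraic, j-morphisms extend to complete homomorphisms, and identities with dual operators are preserved. These three properties turn out to be equivalent. As a consequence, a variety of modular lattices is closed under canonical extensions if and only if it is $n$-distributive for some $n$.
\end{abstract}

\section*{Introduction}

{\it Proximity lattices} were developed by Smyth \cite{Smyth} and by Jung and S\"underhauf \cite{JS} as finitary presentations of stably compact spaces; see \cite{KMJ,Marques} for recent work on the associated dualities. {\it Canonical extensions} go back to J\'onsson and Tarski \cite{JT}, and were carried over to distributive lattices in \cite{GJ} and to lattices in \cite{GH}. Van Gool \cite{vG} brought the two subjects together by proving that every {\it join-strong} proximity lattice has a unique $\pi$-canonical extension. For {\it distributive} proximity lattices he also proved, using the Axiom of Choice, that j-morphisms extend to complete homomorphisms. He asked whether there is a symmetric extension which needs no strongness, and expected that the result on morphisms would hold without distributivity and without choice.

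Jakl \cite{Jakl} later extended the distributive case of the construction to locally compact frames, related it to a construction of Ern\'e \cite{Erne} for preframes, and lifted {\it perfect} frame homomorphisms to complete homomorphisms. For ordinary lattices, the results closest to ours are the following. All identities of distributive lattices with operators are canonical \cite{GJ}. Finitely generated varieties of lattices are closed under canonical extensions \cite{GH}, and these extensions are doubly algebraic \cite{GV}. On the other hand, the modular law is not canonical \cite{H98,H19}.

In this paper we remove strongness from the existence and uniqueness theorem, and we find out exactly how far distributivity can be weakened in the rest of the theory. After preliminaries in Section~\ref{sec:prox}, we show in Section~\ref{sec:canext} that every proximity lattice has a unique canonical extension, in a self-dual sense, and that a $\pi$-canonical extension exists {\it only} in the join-strong case (Theorem~\ref{thm:exist}).

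Our principal result, Theorem~\ref{thm:main} in Section~\ref{sec:pres}, concerns the inequalities
\[
\bigwedge_{i=0}^{n}(w\vee z_i)\;\le\; w\vee\bigvee_{i=0}^{n-1}\bigl((z_0\vee\dots\vee z_i)\wedge(z_{i+1}\vee\dots\vee z_n)\bigr)
\tag{$D_n$}
\]
for $n\ge1$, which we regard as identities. The first of them is distributivity, and $(D_n)$ holds in all lattices of length or width at most $n$. We prove that a variety $\V$ of lattices satisfies some $(D_n)$ if and only if any one of the following holds for the proximity lattices over $\V$:
\begin{itemize}
\item all canonical extensions are dually algebraic;
\item all j-morphisms extend to complete homomorphisms;
\item all identities involving dual operators are preserved.
\end{itemize}
Together with its order dual, this gives the exact range of validity, among varieties of lattices, of van Gool's result on morphisms, of the canonicity theorem of \cite{GJ}, and of the algebraicity theorem of \cite{GV}. In particular, join preservation fails in general. We go on to classify the canonical varieties of modular lattices (Theorem~\ref{thm:modular}). Finally, we show that choice cannot be avoided either: given countable choice, join preservation in the distributive case is equivalent to the Boolean Prime Ideal Theorem (Theorem~\ref{thm:choice}).

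\section{Proximity lattices}\label{sec:prox}

All lattices are bounded, and homomorphisms and sublattices respect the bounds. Ideals, filters and directed sets are non-empty. No form of choice is used in Sections~\ref{sec:prox} and~\ref{sec:canext}.

\subsection{Definitions}

We follow the terminology of \cite[Section 1]{vG}, using the descriptions in terms of round ideals and filters which are given there.

\begin{dfn}
A {\bf proximity lattice} $(\L,R)$ is a lattice $\L$ with a binary relation $R$ such that $R\circ R=R$ and, for all finite $A,B\subseteq L$,
\[ \textstyle\bigvee A\;R\;\bigwedge B \iff aRb \text{ for all } a\in A,\ b\in B. \]
It is {\bf join-strong} if, for finite $B$, $a\,R\bigvee B$ implies $a\,R\bigvee B'$ for some finite $B'\subseteq R^{-1}[B]$. It is {\bf meet-strong} if $(\L^\op,R^{-1})$ is join-strong. An ideal $I$ is {\bf round} if $R^{-1}[I]=I$, and a filter $F$ is {\bf round} if $R[F]=F$.
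\end{dfn}

Note that $a'\le a\,R\,b\le b'$ implies $a'Rb'$. Each $R^{-1}[a]$ is a round ideal and each $R[a]$ is a round filter. For round $F$ and $I$ we have
\begin{equation}\label{eq:round}
F\cap R^{-1}[a]\ne\emptyset\iff a\in F,\qquad R[a]\cap I\neq\emptyset\iff a\in I.
\end{equation}
Every lattice $\L$ gives a join-strong and meet-strong proximity lattice $(\L,\le)$, in which all ideals and filters are round.

\begin{dfn}
A {\bf proximity morphism} $T:(\L,R)\to(\M,S)$ is a relation $T\subseteq L\times M$ such that each $T[a]$ is a round ideal and each $T^{-1}[b]$ is a round filter. It is a {\bf j-morphism} if, for finite $A$, $\bigvee A\;T\,b$ implies $b\,S\bigvee B$ for some finite $B\subseteq T[A]$.
\end{dfn}

\subsection{Round ideals}

We write $\Idl(\L)$ for the lattice of ideals ordered by inclusion, $R\Idl(\L)$ for its subposet of round ideals, and $\Filt(\L)$ for the lattice of filters ordered by reverse inclusion. An order-preserving operation $f$ on $\L$ extends to ideals by $f(I_1,\dots,I_s):=\dn f[I_1\times\dots\times I_s]$, and dually to filters. The following is classical.

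\begin{fact}\label{fact:ideal}
Every identity which holds in a lattice $\L$ with order-preserving operations also holds in $\Idl(\L)$ and in $\Filt(\L)$.
\end{fact}
\begin{proof}
The lattice operations of $\Idl(\L)$ are given by the same formula. Since ideals are directed, induction gives $t(I_1,\dots,I_s)=\dn t[I_1\times\dots\times I_s]$ for every term $t$. The case of filters is dual.
\end{proof}

\begin{lem}\label{lem:ridl}
For any proximity lattice $(\L,R)$, the poset $R\Idl(\L)$ is a complete lattice in the variety generated by $\L$. Finite meets are intersections, up-directed joins are unions, the bottom is $R^{-1}[\bot]$, and $I\vee J=R^{-1}[\{a\vee b: a\in I,\ b\in J\}]$.
\end{lem}
\begin{proof}
For any ideal $I$, the set $r(I):=R^{-1}[I]$ is a round ideal. The map $r$ is order-preserving and idempotent. It preserves finite intersections, because $aR\top$ always holds, and $aRb$ and $aRc$ imply $a\,R\,b\wedge c$. Hence $P:=\{I: I\subseteq r(I)\}$ is a sublattice of $\Idl(\L)$. On $P$, the map $r$ is a closure operator whose fixed points are the round ideals. Thus $r:P\to R\Idl(\L)$ preserves finite joins as well as finite meets, and it is onto. This gives the formulas for the finite operations, and Fact~\ref{fact:ideal} gives the claim about the variety. Up-directed unions of round ideals are clearly round.
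\end{proof}

For a proximity morphism $T$, the map $I\mapsto T[I]$ sends round ideals to round ideals, since $T[I]$ is the up-directed union of the $T[a]$ with $a\in I$. It preserves up-directed unions. Because each $T^{-1}[b]$ is a round filter, it preserves finite intersections, and $T[R^{-1}[a]]=T[a]$. We call $T$ {\bf additive} if this map also preserves finite joins, and hence all joins.

By Lemma~\ref{lem:ridl}, $T$ is a j-morphism precisely when $a\mapsto T[a]$ preserves finite joins. Every j-morphism is therefore additive: it sends $R^{-1}[\bot]$ to the bottom $T[\bot]$, and
\[ T[I\vee J]=\bigcup\{T[a\vee b]:a\in I,\ b\in J\}\subseteq T[I]\vee T[J].\]

\section{Canonical extensions of arbitrary proximity lattices}\label{sec:canext}

\subsection{Definition}

By \cite[Section 2.1]{vG}, a {\bf $\pi$-canonical extension} of $(\L,R)$ is a homomorphism $h$ from $\L$ to a complete lattice with the following properties, where $F$ and $I$ range over round filters and round ideals: every element is a join of elements $\bigwedge h[F]$ and a meet of elements $\bigvee h[I]$ ($R$-denseness); $\bigwedge h[F]\le\bigvee h[I]$ implies $F\cap I\neq\emptyset$ ($R$-compactness); and $h(a)=\bigvee\{h(b):bRa\}$. A {\bf $\sigma$-canonical extension} is defined dually.

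To do without strongness we use two maps instead of one. An element of $\L$ is then represented by an open element together with a closed element above it, much like the pairs of an open and a compact set in \cite{JS}.

\begin{dfn}\label{def:canext}
Let $(\L,R)$ be a proximity lattice, $\C$ a complete lattice, and $h,k:\L\to\C$ functions. The elements $x_F:=\bigwedge h[F]$, for $F$ a round filter, are called {\bf closed}. The elements $y_I:=\bigvee k[I]$, for $I$ a round ideal, are called {\bf open}. We call $(\C,h,k)$ a {\bf canonical extension} of $(\L,R)$ if
\begin{enumerate}
\item (dense) every element is a join of closed elements and a meet of open elements;
\item (compact) $x_F\le y_I$ implies $F\cap I\ne\emptyset$;
\item (linked) $h(a)=\bigvee\{k(b):bRa\}$ and $k(a)=\bigwedge\{h(b):aRb\}$ for all $a\in L$.
\end{enumerate}
\end{dfn}

The definition is self-dual: $(\C^\op,k,h)$ is then a canonical extension of $(\L^\op,R^{-1})$. So the order dual of the next lemma holds as well.

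\begin{lem}\label{lem:basic}
Let $(\C,h,k)$ be a canonical extension of $(\L,R)$, and $\O$ its set of open elements.
\begin{enumerate}
\item $h(a)=y_{R^{-1}[a]}$ and $k(a)=x_{R[a]}$. Moreover, $x_F\le y_I$ if and only if $F\cap I\neq\emptyset$.
\item The map $I\mapsto y_I$ is an order embedding which preserves all joins and finite meets. Thus $\O$ is a sublattice of $\C$, closed under all joins and isomorphic to $R\Idl(\L)$.
\item The map $h$ preserves finite meets, and $y_I$ is the up-directed join of $h[I]$.
\item A closed element below the join of an up-directed set of open elements is below one of them.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The two equations restate linkedness. If $bRaRc$, then $bRc$, so $k(b)\le h(c)$. Hence $h(a)\le k(a)$, and $a\in F\cap I$ gives $x_F\le h(a)\le k(a)\le y_I$.

(2) If $y_I\le y_J$ and $a\in I$, then $x_{R[a]}=k(a)\le y_J$, so $a\in J$ by \eqref{eq:round}. So we have an order embedding. It follows that $\bigvee_i y_{I_i}$ and $y_{\bigvee_i I_i}$ have the same open upper bounds, so they are equal. A round filter meets a finite intersection of round ideals if and only if it meets each of them. By (1) and denseness, finite meets are preserved.

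(3) The map $a\mapsto R^{-1}[a]$ preserves finite meets, and $I$ is the up-directed union of the $R^{-1}[a]$ with $a\in I$. Now apply (1) and (2).

(4) This follows from (1) and (2), since up-directed joins of round ideals are unions.
\end{proof}

\subsection{Existence and uniqueness}

We use the standard theorem on polarities \cite[Section 2]{Gehrke}: for any relation $Z\subseteq X\times Y$ there are a complete lattice $\C$ and maps $\xi:X\to\C$ and $\eta:Y\to\C$ such that $\xi[X]$ is join-dense, $\eta[Y]$ is meet-dense, and $\xi(x)\le\eta(y)$ if and only if $xZy$. These data are unique up to a unique isomorphism. The polarity to which we apply it is the one used in \cite{vG}.

\begin{thm}\label{thm:exist}
Every proximity lattice $(\L,R)$ has a canonical extension $(\C,h,k)$, unique up to a unique isomorphism commuting with $h$ and $k$. Moreover, the following are equivalent:
\begin{enumerate}
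\item $(\L,R)$ is join-strong;
\item $h$ is a homomorphism;
\item $(\L,R)$ has a $\pi$-canonical extension.
\end{enumerate}
In that case the $\pi$-canonical extension is $h$. The same holds for meet-strongness, $k$, and $\sigma$-canonical extensions.
\end{thm}
\begin{proof}
Take $\C,\xi,\eta$ for the relation $F\cap I\ne\emptyset$ between round filters and round ideals. Put $h(a):=\eta(R^{-1}[a])$ and $k(a):=\xi(R[a])$. By \eqref{eq:round}, $k(a)\le\eta(J)$ if and only if $a\in J$. So $\eta(I)$ is an upper bound of $k[I]$. If $\eta(J)$ is another one, then $I\subseteq J$, so every $\xi(F)$ below $\eta(I)$ is below $\eta(J)$, and $\eta(I)\le\eta(J)$. As the image of $\eta$ is meet-dense, $\eta(I)=\bigvee k[I]=y_I$. Dually, $\xi(F)=x_F$. The three conditions of Definition~\ref{def:canext} are now immediate.

By Lemma~\ref{lem:basic}(1), any canonical extension, with the maps $F\mapsto x_F$ and $I\mapsto y_I$, is a lattice of this polarity. An isomorphism commutes with these two maps if and only if it commutes with $h$ and $k$. This proves uniqueness.

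By Lemma~\ref{lem:basic}, $h$ is a homomorphism if and only if $R^{-1}[\bigvee B]\subseteq\bigvee_{b\in B}R^{-1}[b]$ for all finite $B$. By Lemma~\ref{lem:ridl}, this is join-strongness. If $h$ is a homomorphism, it is a $\pi$-canonical extension by Lemma~\ref{lem:basic}(3). Conversely, let $h':\L\to\C'$ be a $\pi$-canonical extension, and put $k'(a):=\bigwedge\{h'(b):aRb\}$. Then $bRa$ implies $h'(b)\le k'(b)\le h'(a)$, so $\bigvee k'[I]=\bigvee h'[I]$ for every round ideal $I$. Hence $(\C',h',k')$ is a canonical extension, and by uniqueness $h$ is a homomorphism.
\end{proof}

We write $(\L,R)^\delta$ for $\C$. If $R$ is the lattice order, then $h=k$ is the usual canonical extension of $\L$. We then write $\L^\delta$, and regard $\L$ as a sublattice of it.

\begin{exa}
A single homomorphism cannot replace the pair $(h,k)$. Let $\L$ be the four-element Boolean algebra, let $p$ be an atom, and let $aRb$ mean that $a\le c\le b$ for some $c\in\{\bot,p,\top\}$. The round ideals and filters are the sets $\dn c$ and $\up c$ for these three $c$. The codomain of an $R$-dense and $R$-compact homomorphism would thus be a three-element chain, with the image of $p$ in the middle. This is impossible, since $p$ has a complement.
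\end{exa}

\subsection{Extending maps}

A {\bf dual operator} is a map of some arity $s\ge0$ between lattices which preserves binary meets in each argument.

\begin{dfn}
Let $\C$ and $\C'$ be canonical extensions of proximity lattices, with lattices of open elements $\O$ and $\O'$. A dual operator $f:\O^s\to\O'$ is {\bf continuous} if it preserves up-directed joins in each argument. Its {\bf $\pi$-extension} $f^\pi:\C^s\to\C'$ is given by
\[ f^\pi(u_1,\dots,u_s):=\bigwedge\{f(y_1,\dots,y_s): u_i\le y_i\in\O \text{ for all } i\}.\]
\end{dfn}

Clearly $f^\pi$ is order-preserving and extends $f$. There are two main instances. A proximity morphism $T$ induces the continuous dual operator $y_I\mapsto y_{T[I]}$, which preserves $\top$. Its $\pi$-extension is written $T^\pi$; in the join-strong case it is the map of \cite[Section 2.3]{vG}. Secondly, a dual operator on a lattice $\L$ extends to a continuous dual operator on $\Idl(\L)$, and then to $\L^\delta$. This gives the usual $\pi$-extension of \cite{GH}.

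\begin{lem}\label{lem:meets}
Let $f:\O^s\to\O'$ be a continuous dual operator.
\begin{enumerate}
\item If $s=1$, then $f^\pi$ preserves non-empty meets. In particular, $T^\pi$ preserves all meets, for every proximity morphism $T$.
\item For filters $\F_1,\dots,\F_s$ of $\O$, we have $f^\pi(\bigwedge\F_1,\dots,\bigwedge\F_s)=\bigwedge f[\F_1\times\dots\times\F_s]$, where the meets are taken in $\C$ and $\C'$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $(u_i)$ be a non-empty family in $\C$, and let $x\le\bigwedge_i f^\pi(u_i)$ be closed. Then $\G:=\{y\in\O:x\le f(y)\}$ is a filter of $\O$ which contains every open element above any $u_i$. So $F:=h^{-1}[\G]$ is a filter of $\L$. By continuity and Lemma~\ref{lem:basic}(3,4), $y_I\in\G$ if and only if $F\cap I\ne\emptyset$. Taking $I=R^{-1}[a]$ shows that $F$ is round. Thus $\G$ consists of the open elements above $x_F$. By denseness, $x_F\le\bigwedge_i u_i$. So every open element above $\bigwedge_i u_i$ is in $\G$, that is, $x\le f^\pi(\bigwedge_i u_i)$.

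(2) Let $\F_i^*$ be the set of all open elements above $\bigwedge\F_i$. For $s=1$, item (1) gives $\bigwedge f[\F_1^*]=\bigwedge f[\F_1]$. Applying this in one argument at a time, with open elements fixed in the others, we may replace each $\F_i^*$ by $\F_i$ in $\bigwedge f[\F_1^*\times\dots\times\F_s^*]$.
\end{proof}

One morphism will serve as a test for all others. Given $(\L,R)$, with $\C$ and $\O$ as above, define
\[ E:(\O,\le)\to(\L,R),\qquad y_I\,E\,a\iff a\in I.\]
This is a proximity morphism, and it is a j-morphism because $y_I\mapsto E[y_I]=I$ is a lattice isomorphism. Identify the open elements of $\O^\delta$ with the ideals $\J$ of $\O$. Then $E$ induces the map $\beta:\Idl(\O)\to\O$, $\J\mapsto\bigvee\J$. Hence, for a filter $\F$ of $\O$ and the closed element $x_\F\in\O^\delta$,
\begin{equation}\label{eq:E}
E^\pi(x_\F)=\bigwedge\{\beta(\J):\J\cap\F\neq\emptyset\}=\bigwedge\F\quad\text{in }\C.
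\end{equation}

The next argument is a non-distributive analogue of the lifting of perfect maps in \cite{Jakl}.

\begin{prop}\label{prop:embed}
Define $\alpha:\O\to\Idl(\O)$ by $\alpha(y_I):=\dn h[I]$. Then $\alpha^\pi:\C\to\O^\delta$ is a complete lattice embedding. Hence, if a variety is closed under canonical extensions of lattices and contains $\L$, then it contains $(\L,R)^\delta$.
\end{prop}
\begin{proof}
The map $\alpha$ preserves up-directed joins, and it preserves finite meets because $h$ does. By Lemma~\ref{lem:basic}(3), $\beta\alpha=\id$. If $\beta(\J)=y_I$, then $I=\bigcup\{J:y_J\in\J\}$, so $h[I]\subseteq\J$. Thus $\alpha\beta\le\id$. Since $\alpha^\pi$ and $\beta^\pi$ preserve all meets, denseness gives $\beta^\pi\alpha^\pi=\id$ and $\alpha^\pi\beta^\pi\le\id$. So $\alpha^\pi$ is injective and left adjoint to $\beta^\pi$, and therefore also preserves all joins. The last claim follows from Lemma~\ref{lem:ridl}.
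\end{proof}

\section{Preservation of joins and identities}\label{sec:pres}

We now assume the Axiom of Choice, until Subsection~\ref{sec:choice}. An element $m$ of a complete lattice is {\bf co-compact} if every down-directed set $D$ with $\bigwedge D\le m$ has a member below $m$. The lattice is {\bf dually algebraic} if its co-compact elements are meet-dense, and {\bf doubly algebraic} if its opposite is dually algebraic too. It is {\bf join-continuous} if $u\vee\bigwedge D=\bigwedge_{d\in D}(u\vee d)$ for all $u$ and all down-directed $D$.

\subsection{Separated sequences}

In this subsection we fix a proximity lattice $(\L,R)$, with canonical extension $(\C,h,k)$ and lattice of open elements $\O$. The first lemma is proved as for lattices \cite{GH}.

\begin{lem}\label{lem:perfect}
The completely meet-irreducible elements of $\C$ are open and meet-dense.
\end{lem}
\begin{proof}
They are open by denseness. If $u\nleq v$, there are disjoint $F$ and $I$ with $x_F\le u$ and $v\le y_I$. By Zorn's Lemma, enlarge $I$ to a round ideal $J$ which is maximal among those disjoint from $F$. Then $x_F\nleq y_J$, while every open element strictly above $y_J$, and hence every element strictly above $y_J$, is above $x_F$. So $y_J$ is completely meet-irreducible, $v\le y_J$, and $u\nleq y_J$.
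\end{proof}

For elements $z_0,z_1,\dots$ of a lattice, write $z_{i,j}:=z_i\vee\dots\vee z_j$.

\begin{dfn}
A sequence $(z_i)_{i<\omega}$ is {\bf $w$-separated} if $z_{0,i}\wedge z_{i+1,j}\le w$ for all $i<j$.
\end{dfn}

Independent sequences are a familiar obstruction to continuity, going back to von Neumann's continuous geometries. Wehrung \cite[Section 12]{Wehrung} uses configurations of this kind to show that certain lattices embed in no doubly algebraic lattice. The second item of the next lemma is the key to our results: in a canonical extension there is no other obstruction.

\begin{lem}\label{lem:key}
Let $w\in\C$ be open.
\begin{enumerate}
\item If $(z_i)$ is a $w$-separated sequence of open elements, then $\bigwedge_i\bigvee_{j\ge i}z_j\le w$.
\item If $w$ is not co-compact, then there is a $w$-separated sequence of open elements none of which is below $w$.
\end{enumerate}
\end{lem}
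\begin{proof}
(1) Let $x$ be a closed element below the meet. By Lemma~\ref{lem:basic}(4), $x\le z_{0,i}$ for some $i$. For the same reason, $x\le z_{i+1,j}$ for some $j>i$. So $x\le w$.

(2) Let $D$ be down-directed, with $\bigwedge D\le w$ and no member below $w$. The open elements above some member of $D$ form a filter of $\O$ which omits $w$ and has meet $\bigwedge D$. Extend it to a filter $\U$ of $\O$ which is maximal among those omitting $w$. Then $\bigwedge\U\le w$.

The set $G:=h^{-1}[\U]$ is a filter of $\L$, and $F:=R[G]$ is a round filter. For any round ideal $J$ we have
\[ x_F\le y_J\iff R[G]\cap J\neq\emptyset\iff G\cap J\ne\emptyset. \]
The last condition implies $y_J\in\U$. Therefore $x_F\nleq w$, and so $x_F\nleq\bigwedge\U$. Thus there is $y_I\in\U$ with $G\cap I=\emptyset$. In other words, $h(a)\notin\U$ for all $a\in I$. By maximality of $\U$,
\begin{equation}\label{eq:max}
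\text{for every $a\in I$ there is $v\in\U$ with $h(a)\wedge v\le w$.}
\end{equation}

We now choose round ideals $I=I_0\supseteq I_1\supseteq\cdots$ with $y_{I_i}\in\U$, and elements $a_i\in I_i$. Given $I_i$, we have $\bigvee h[I_i]=y_{I_i}\nleq w$, so there is $a_i\in I_i$ with $h(a_i)\nleq w$. Apply \eqref{eq:max} to $a_0\vee\dots\vee a_i\in I$ to get $v$, and define $I_{i+1}$ by $y_{I_{i+1}}=v\wedge y_{I_i}$. Put $z_i:=h(a_i)$. Then, for $i<j$,
\[ z_{0,i}\wedge z_{i+1,j}\le h(a_0\vee\dots\vee a_i)\wedge y_{I_{i+1}}\le w.\qedhere\]
\end{proof}

We can now settle the question of join preservation for each individual codomain.

\begin{thm}\label{thm:local}
For any proximity lattice $(\L,R)$, the following are equivalent.
\begin{enumerate}
\item $\C$ is dually algebraic.
\item $T^\pi$ is a complete homomorphism for every additive proximity morphism $T$ into $(\L,R)$.
\item $E^\pi:\O^\delta\to\C$ preserves binary joins.
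\item $\C$ is join-continuous.
\item $\bigwedge_i(w\vee z_i)=w$ for every $w\in\O$ and every $w$-separated sequence $(z_i)$ in $\O$.
\end{enumerate}
If these conditions hold and $(f_\lambda)$ is a family of continuous dual operators on $\O$, then $(\C,(f_\lambda^\pi))$ satisfies every identity of $(\O,(f_\lambda))$. In particular, $\C$ is then in the variety generated by $\L$.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2). Meets are preserved by Lemma~\ref{lem:meets}. Let $t:\O'\to\O$ be the map induced by $T$; it preserves all joins. Let $(u_i)$ be a family in the domain of $T^\pi$, and let $m$ be a co-compact upper bound of the $T^\pi(u_i)$. The open element $y^*:=\bigvee\{y\in\O':t(y)\le m\}$ satisfies $t(y^*)\le m$. The meet which defines $T^\pi(u_i)$ is down-directed, so $t(y)\le m$ for some open $y\ge u_i$. Hence $u_i\le y^*$ for all $i$, and $T^\pi(\bigvee_i u_i)\le t(y^*)\le m$. By (1), $T^\pi(\bigvee_i u_i)\le\bigvee_i T^\pi(u_i)$.

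(2) $\Rightarrow$ (3). The j-morphism $E$ is additive.

(3) $\Rightarrow$ (4). For filters $\F,\G$ of $\O$, we have $x_{\F\cap\G}=x_\F\vee x_\G$ in $\O^\delta$, by the dual of Lemma~\ref{lem:basic}(2). So \eqref{eq:E} gives
\begin{equation}\label{eq:join}
\bigwedge(\F\cap\G)=\bigwedge\F\vee\bigwedge\G.
\end{equation}
Given $u$ and a down-directed $D$, let $\F$ consist of the open elements above $u$, and $\G$ of those above some member of $D$. By denseness, \eqref{eq:join} reads $\bigwedge_{d\in D}(u\vee d)=u\vee\bigwedge D$.

(4) $\Rightarrow$ (5). The elements $t_i:=\bigvee_{j\ge i}z_j$ decrease. By Lemma~\ref{lem:key}(1),
\[ w\le\bigwedge_i(w\vee z_i)\le\bigwedge_i(w\vee t_i)=w\vee\bigwedge_i t_i=w.\]

(5) $\Rightarrow$ (1). By (5) and Lemma~\ref{lem:key}(2), an open element which is not co-compact is a meet of strictly larger elements. Now apply Lemma~\ref{lem:perfect}.

For the last part, consider $\rho:\Filt(\O)\to\C$, $\F\mapsto\bigwedge\F$. It preserves the bounds and binary meets, and it is onto by denseness. It preserves binary joins by \eqref{eq:join}, and the additional operations by Lemma~\ref{lem:meets}(2). So the claims follow from Fact~\ref{fact:ideal} and Lemma~\ref{lem:ridl}.
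\end{proof}

The comparison of a canonical extension with an iterated completion, as in the last step, has been studied for lattices and semilattices by Gouveia and Priestley \cite{GP}.

\subsection{Varieties of lattices}

In the notation above, $(D_n)$ reads $\bigwedge_{i\le n}(w\vee z_i)\le w\vee\bigvee_{i<n}(z_{0,i}\wedge z_{i+1,n})$. The failure of all these identities in a variety is witnessed by one configuration.

\begin{dfn}
A {\bf ladder} in a lattice consists of elements $a\nleq w$, an increasing family $(c_i)_{i\le\omega}$ and a decreasing family $(d_i)_{i\le\omega}$, neither necessarily strict, such that
\[ a\le w\vee(c_i\wedge d_i)\ \text{ for all } i\le\omega,\qquad c_i\wedge d_{i+1}\le w\ \text{ for all } i<\omega.\]
\end{dfn}

\begin{lem}\label{lem:ladder}
If a variety $\V$ satisfies no $(D_n)$, then some member of $\V$ contains a ladder.
\end{lem}
\begin{proof}
For each $n$, take a failure of $(D_n)$ in some $\L_n\in\V$. Let $a$ be the value of the left-hand side, and replace $w$ by the value of the right-hand side, which is at least as large. Then $a\nleq w$, and $a\le w\vee z_i$ for $i\le n$. Put $c_i:=z_{0,i}$ and $d_i:=z_{i,n}$ for $i\le n$, and $c_i:=c_n$ and $d_i:=d_n$ for $n<i\le\omega$. All requirements on a ladder hold, except possibly $c_i\wedge d_{i+1}\le w$ for $i\ge n$. So each requirement holds for all but finitely many $n$, and a non-principal ultraproduct of the $\L_n$ contains a ladder.
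\end{proof}

\begin{thm}\label{thm:main}
For a variety $\V$ of lattices, the following are equivalent.
\begin{enumerate}
\item $\V$ satisfies $(D_n)$ for some $n$.
\item For every proximity lattice $(\L,R)$ with $\L\in\V$, the lattice $(\L,R)^\delta$ is dually algebraic.
\item For every additive proximity morphism $T$ into such a proximity lattice, $T^\pi$ is a complete homomorphism.
\item For every such proximity lattice, all identities of its lattice of open elements, expanded by any continuous dual operators, hold in $(\L,R)^\delta$ with their $\pi$-extensions.
\item For every $\L\in\V$, the lattice $\L^\delta$ is join-continuous.
\item For all $\M,\L\in\V$ and every j-morphism $T:(\M,\le)\to(\L,\le)$, the map $T^\pi$ preserves binary joins.
\item For every $\L\in\V$, all identities of $\L$, expanded by any dual operators, hold in $\L^\delta$ with their $\pi$-extensions.
\end{enumerate}
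\end{thm}
\begin{proof}
Assume (1), and let $(\L,R)$ be a proximity lattice with $\L\in\V$. By Lemmas~\ref{lem:ridl} and~\ref{lem:basic}, the sublattice $\O$ of $(\L,R)^\delta$ satisfies $(D_n)$. For a $w$-separated sequence in $\O$, this gives $\bigwedge_{i\le n}(w\vee z_i)\le w$. So condition (5) of Theorem~\ref{thm:local} holds, and (2), (3) and (4) follow. These imply (5), (6) and (7), respectively; we use Theorem~\ref{thm:local} for (5) and Fact~\ref{fact:ideal} for (7).

Now assume that (1) fails, and take a ladder in some $\L\in\V$. The sequence $z_i:=c_i\wedge d_i$ is $w$-separated, since $z_{0,i}\le c_i$ and $z_{i+1,j}\le d_{i+1}$. As $a\le\bigwedge_i(w\vee z_i)$, all conditions of Theorem~\ref{thm:local} fail for $(\L,\le)$. Since $\O\cong\Idl(\L)$ belongs to $\V$, both (5) and (6) fail.

It remains to refute (7). The variety $\V$ is non-trivial, so it contains $\A:=\mathcal{P}(\omega)\times\L$. For $i\le\omega$, define elements of $\A$ by
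\[ u_i:=([0,i),c_i),\qquad v_i:=([i,\omega),d_i),\qquad a':=(\omega,a),\qquad w':=(\omega,w).\]
For $X\subseteq\omega$, let $p(X)$ be the largest $p\le\omega$ with $[0,p)\subseteq X$, and let $q(X)$ be the least $q\le\omega$ with $[q,\omega)\subseteq X$. Define unary operations on $\A$ by
\[ f(X,b):=u_{p(X)},\qquad g(X,b):=v_{q(X)},\qquad e(X,b):=\begin{cases}\top&\text{if }X=\omega,\\ \bot&\text{otherwise.}\end{cases}\]
These are dual operators, because $p$ turns intersections into minima and $q$ turns them into maxima. With $a'$ and $w'$ as constants, $\A$ satisfies
\begin{equation}\label{eq:bad}
a'\wedge e(f(u)\vee g(v))\;\le\; w'\vee(f(u)\wedge g(v))
\end{equation}
for all $u,v$. Indeed, write $f(u)=u_p$ and $g(v)=v_q$. The left-hand side is $\bot$ unless $[0,p)\cup[q,\omega)=\omega$. In that case $q\le p$, so $w\vee(c_p\wedge d_q)\ge w\vee(c_p\wedge d_p)\ge a$.

In $\A^\delta$, take $u:=\bigvee_{i<\omega}u_i$ and $v:=\bigwedge_{i<\omega}v_i$. Since $f(u_i)=u_i$ and $g(v_i)=v_i$, we have $f^\pi(u)=u$ by continuity, and $g^\pi(v)=v$ by Lemma~\ref{lem:meets}. By Lemma~\ref{lem:basic}(4), a closed element below $u\wedge v$ is below some $u_i\wedge v_{i+1}$. So $u\wedge v\le w'$. Dually, an open element above $u\vee v$ is above some $u_i\vee v_i$. So $u\vee v\ge(\omega,\bot)$, and $e^\pi(u\vee v)=\top$. Thus \eqref{eq:bad} would give $a'\le w'$, which is false.
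\end{proof}

\begin{exa}
The inequality $(D_n)$ holds whenever some $z_j$ is below its right-hand side. In a lattice of width at most $n$, there are comparable $z_i,z_j$ with $i<j\le n$, and the smaller one is below $z_{0,i}\wedge z_{i+1,n}$. In a lattice of length at most $n$, the chain $\bot\le z_{0,0}\le\dots\le z_{0,n}$ has a repetition, so $z_0=\bot$ or $z_{i+1}\le z_{0,i}\wedge z_{i+1,n}$ for some $i<n$. Both hypotheses are self-dual. So canonical extensions are doubly algebraic over any variety generated by lattices of bounded width or of bounded length. This includes every finitely generated variety.

The hierarchy does not collapse. For a field $K$, the subspace lattice of $K^{n+1}$ has length $n+1$ and fails $(D_n)$: take the coordinate axes for the $z_i$, and the vectors with coordinate sum zero for $w$.
\end{exa}

\begin{exa}\label{exa:convex}
Let $\L$ be the lattice of order-convex subsets of $\omega$, let $w:=\{0\}$, and let $z_i:=\{i+1\}$. This sequence is $w$-separated, and $w\vee z_i\supseteq\{0,1\}$ for all $i$. By Theorem~\ref{thm:local}, the $\pi$-extension of the j-morphism $E:(\Idl(\L),\le)\to(\L,\le)$ does not preserve binary joins. This answers the question at the end of \cite[Section 2.3]{vG} in the negative.

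However, $\L$ satisfies the order dual of $(D_2)$. Indeed, if a number $p$ lies in none of three convex sets $z_0,z_1,z_2$, then two of them, $z_i$ and $z_j$ with $i<j$, lie on the same side of $p$. Hence $p\notin(z_0\wedge\dots\wedge z_i)\vee(z_{i+1}\wedge\dots\wedge z_2)$. So the variety generated by $\L$ fails every condition of Theorem~\ref{thm:main}, while satisfying the order dual of each.
\end{exa}

\subsection{Modular lattices}

A lattice is {\bf $n$-distributive} if it satisfies the order dual of
\[ \bigwedge_{j=0}^n\Bigl(w\vee\bigwedge_{i\ne j}v_i\Bigr)\le w\vee\bigwedge_{i=0}^n v_i. \tag{$H_n$}\]
Huhn \cite{Huhn} proved that a modular lattice is $n$-distributive if and only if its opposite is, that is, if and only if it satisfies $(H_n)$.

\begin{lem}\label{lem:huhn}
A modular lattice satisfies $(D_n)$ if and only if it satisfies $(H_n)$.
\end{lem}
\begin{proof}
Given $v_0,\dots,v_n$, put $z_j:=\bigwedge_{i\neq j}v_i$. Then each $z_{0,i}\wedge z_{i+1,n}$ is below all of $v_0,\dots,v_n$, so $(D_n)$ implies $(H_n)$.

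Conversely, given $z_0,\dots,z_n$, put $v_i:=z_{0,i-1}\vee z_{i+1,n}$ and $s_i:=\bigvee_{j<i}(z_{0,j}\wedge z_{j+1,n})$, where empty joins are $\bot$. We claim that $v_0\wedge\dots\wedge v_i=z_{i+1,n}\vee s_i$. This is clear for $i=0$. Since $z_{i+2,n}\le z_{i+1,n}$ and $s_i\le z_{0,i}$, two uses of modularity give
\begin{align*}
(z_{i+1,n}\vee s_i)\wedge(z_{0,i}\vee z_{i+2,n})&=\bigl((z_{i+1,n}\vee s_i)\wedge z_{0,i}\bigr)\vee z_{i+2,n}\\
&=(z_{i+1,n}\wedge z_{0,i})\vee s_i\vee z_{i+2,n},
\end{align*}
which is the induction step. So $\bigwedge_i v_i=s_n$. As $z_j\le\bigwedge_{i\ne j}v_i$, we see that $(H_n)$ implies $(D_n)$.
\end{proof}

Harding \cite{H98,H19} found modular lattices whose canonical extensions are not modular. We can now say exactly which varieties contain such a lattice.

\begin{thm}\label{thm:modular}
For a variety $\V$ of modular lattices, the following are equivalent.
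\begin{enumerate}
\item $\V$ is $n$-distributive for some $n$.
\item $(\L,R)^\delta\in\V$ for every proximity lattice $(\L,R)$ with $\L\in\V$.
\item $\L^\delta\in\V$ for every $\L\in\V$.
\item $\L^\delta$ is modular for every $\L\in\V$.
\end{enumerate}
In that case, all the lattices in (2) are doubly algebraic.
\end{thm}
\begin{proof}
Under (1), $\V$ satisfies $(D_n)$ and its order dual, by Huhn's theorem and Lemma~\ref{lem:huhn}. So Theorems~\ref{thm:main} and~\ref{thm:local} give (2) and the last claim. The implications (2) $\Rightarrow$ (3) $\Rightarrow$ (4) are trivial.

Suppose (1) fails. By Lemmas~\ref{lem:huhn} and~\ref{lem:ladder}, some $\L\in\V$ contains a ladder. Put $b:=w\vee a$ and $z_i:=c_i\wedge d_i\wedge b$. By modularity, $w\vee z_i=(w\vee(c_i\wedge d_i))\wedge b=b$. In particular $z_0\nleq w$. Again by modularity, for all $i<\omega$,
\[ z_0\le c_i\wedge b=c_i\wedge(w\vee z_i)=(c_i\wedge w)\vee z_i\le(c_i\wedge w)\vee d_i.\]
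In $\L^\delta$, let $c:=\bigvee_{i<\omega}c_i$ and $d:=\bigwedge_{i<\omega}d_i$. An open element above $(c\wedge w)\vee d$ is above some $d_i$, and hence above $z_0$. So $z_0\le c\wedge((c\wedge w)\vee d)$. A closed element below $c\wedge d$ is below some $c_i\wedge d_{i+1}$, and hence below $w$. So $(c\wedge w)\vee(c\wedge d)\le w$. Since $z_0\nleq w$, the lattice $\L^\delta$ is not modular.
\end{proof}

\subsection{The role of choice}\label{sec:choice}

The proofs of Lemma~\ref{lem:key}(1) and of the implication (1) $\Rightarrow$ (2) in Theorem~\ref{thm:local} use no choice, so we may use them here.

\begin{thm}\label{thm:choice}
In $\mathsf{ZF}$ with countable choice, the following are equivalent.
\begin{enumerate}
\item Every non-trivial Boolean algebra has a prime ideal.
\item $T^\pi$ preserves all joins for every j-morphism $T$ between join-strong distributive proximity lattices.
\end{enumerate}
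\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2). Let $t:\O'\to\O$ be induced by $T$. The lattice $\O$ is distributive by Lemma~\ref{lem:ridl}. It is standard that (1) lets us enlarge any ideal of $\O$ disjoint from a given filter to a prime ideal disjoint from it. So the elements $y_\J$, for prime ideals $\J$, are meet-dense in $\O^\delta$. They are co-compact, since $u\nleq y_\J$ is equivalent to $x_{\O\setminus\J}\le u$. Thus $\O^\delta$ is dually algebraic. With $\alpha$ as in Proposition~\ref{prop:embed}, the map $\alpha t$ preserves all joins, so the argument for (1) $\Rightarrow$ (2) in Theorem~\ref{thm:local} shows that $(\alpha t)^\pi$ does too. By Lemma~\ref{lem:meets}, $(\alpha t)^\pi=\alpha^\pi T^\pi$. Since $\alpha^\pi$ is a complete embedding, $T^\pi$ preserves all joins.

(2) $\Rightarrow$ (1). Suppose $\B$ is a non-trivial Boolean algebra without prime ideals, and consider $E:(\O,\le)\to(\B,\le)$. Put $u:=\bigvee\{v\in\O^\delta:E^\pi(v)=\bot\}$. By (2), $E^\pi(u)=\bot$, so $u\neq\top$. Hence $u\le y_\J$ for a proper ideal $\J$ of $\O$. Then $W:=\J\cap B$ is a proper ideal of $\B$, and $\B/W$ is infinite, as it has no prime ideal.

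For each $n$, choose an $n$-tuple of elements of $\B$ which are distinct modulo $W$. These elements generate a countable subalgebra $\B_0$ which is infinite modulo $W$. Call $b\in\B_0$ large if infinitely many elements of $\B_0$ below $b$ are distinct modulo $W$. The top is large, and each large element splits in $\B_0$ into two disjoint elements outside $W$, of which at least one is large. Using an enumeration of $\B_0$ to iterate this, we get pairwise disjoint $b_0,b_1,\ldots\in B\setminus W$.

Let $\F$ be the filter of $\O$ generated by the decreasing elements $t_i:=\bigvee_{j\ge i}b_j$. It is disjoint from $\J$, since $t_i\ge b_i\notin\J$. But $(b_i)$ is $\bot$-separated, so $E^\pi(x_\F)=\bigwedge_i t_i=\bot$, by \eqref{eq:E} and Lemma~\ref{lem:key}(1). Hence $x_\F\le u\le y_\J$, which contradicts compactness.
\end{proof}

If $\mathsf{ZF}$ is consistent, then so is $\mathsf{ZF}$ with dependent choice and the statement that every set of reals has the Baire property \cite{Shelah}. In that theory there is no non-principal ultrafilter on $\omega$, so (1) fails. Hence (2) cannot be proved even with dependent choice.

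\section*{Conclusion}

Strongness is not needed for the existence or the uniqueness of the canonical extension of a proximity lattice. It only decides whether $h$ or $k$ is a homomorphism. Distributivity, by contrast, cannot simply be dropped from the results on morphisms and identities, and the identities $(D_n)$ describe precisely how much of it a variety must retain.

We leave two questions open. The first is to classify the canonical varieties of non-modular lattices. Each $(D_n)$ is sufficient, and so is its order dual, but the variety of all lattices is canonical and satisfies none of them. The second, raised in \cite{vG}, is to find a duality by maximal filter-ideal pairs for non-distributive proximity lattices. Lemma~\ref{lem:perfect} and its order dual provide enough points for this, but we have not axiomatised the resulting spaces.

\end{document}
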